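\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bx}{{\boldsymbol x}}

\title{Tropical curves with a fixed point of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

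\begin{document}
\maketitle

\section{Introduction}

In this paper we ask how large the multiplicity of an algebraic curve at a given point can be when its tropicalisation is prescribed. Markwig, Markwig and Shustin \cite{MMS} treated multiplicity two, for generic tropical curves of maximal dimensional type. They found that the singular point tropicalises to a crossing, to a vertex of multiplicity three, or to a point on an edge of weight two whose position obeys a metric condition. We find metric conditions for every multiplicity $m$ and every point of every plane tropical curve. They are necessary for a lift of multiplicity $m$ and sufficient for a lift of multiplicity $m-1$. For $m\le3$ they are necessary and sufficient, and for each $m\ge4$ the loss of one does occur. For points on edges of curves of maximal dimensional type we give an exact criterion for all $m$.

Let $\K$ be an algebraically closed field of characteristic zero with a surjective valuation $\val:\K^*\to\R$ which is trivial on $\Q$. A Laurent polynomial $f=\sum a_\omega\bx^\omega$ in $\bx=(x,y)$ has a Newton polygon $\Newt(f)$ and an order of vanishing $\mult f$ at $\bp=(1,1)$. We call $f$ a \emph{lift} of the tropical curve $C\subset\R^2$ if $C$, with its weights, is the corner locus of $\xi\mapsto\max_\omega\{\omega\cdot\xi-\val a_\omega\}$. The number we study is
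\[
\mu(C)=\max\{\mult f\;|\;f\text{ is a lift of }C\}.
\]
Replacing $\bp$ by another point of the torus amounts to translating $C$.

\begin{example}\label{ex-intro}
Let $\val t=1$. The polynomial
\[
f=(y-1)^3+t(x-1)(y-1)^2+t^3x^{-1}(x-1)^3
\]
has a triple point at $\bp$. Its tropical curve has the vertices $(-3,0)$, $(1,0)$ and $(2,0)$, joined by edges of weights $3$ and $2$. The origin is the barycentre of the three vertices. By Theorem \ref{thm-main}, no other interior point of these edges can be the image of a triple point.
\end{example}

The classification of \cite{MMS} was carried over to surfaces in \cite{MMS2}. Dickenstein and Tabera \cite{DT} characterised singular tropical polynomials by Euler derivatives, and Dickenstein, Di Rocco and Piene \cite{DDP} did so for any multiplicity. This turns our question into a collection of interpolation problems, which we recall in Lemma \ref{lem-lift}. Geometric conditions for arbitrary $m$ are due to Kalinin \cite{Kal}, see also \cite[Section 3.4]{Kal2}. He showed that $\mu(C)\ge m$ forces a certain increasing family of polygons $Q_\delta$ to be \emph{$m$-thick}, and he deduced lower bounds for the area of the cells influenced by the point. His conditions are necessary ones. We know of no earlier converse for general $m$.

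In Section \ref{sec-level} we strengthen thickness to a condition $(B_m)$. It asks that the cell $Q_0$ dual to the origin carry a complex curve of multiplicity at least $m$, and that the polygons $Q_\delta$ satisfy B\'ezout inequalities against the components of this one curve. In Section \ref{sec-lift} we construct lifts from $(B_m)$ by a vanishing theorem. The outcome is
\[
\mu(C)\ge m\quad\Longrightarrow\quad(B_m)\quad\Longrightarrow\quad\mu(C)\ge m-1,
\]
with no assumption on the type of $C$ or on genericity. Section \ref{sec-class} makes $(B_m)$ explicit on edges, at crossings and at nodal vertices of any weights, and decides for which $m$ the first arrow can be reversed. These statements form our main result, Theorem \ref{thm-main}.

In Section \ref{sec-max} we return to the hypothesis of \cite{MMS} that all lattice points are marked. For a point on an edge we obtain an exact criterion, and we list the $\frac12\big((1+\sqrt2)^m+(1-\sqrt2)^m\big)$ generic patterns of weights and distances. In Section \ref{sec-thick} we prove that $m$-thickness alone gives $\mu(C)\ge\lfloor 3m/4\rfloor-1$, where the factor $3/4$ is optimal.

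Two questions remain matters of linear algebra here. We do not list the lattice polygons $Q_0$ which carry a curve of multiplicity $m$. And for $m\ge4$ we have no general geometric rule which tells whether a curve satisfying $(B_m)$ reaches multiplicity $m$ or only $m-1$.

\section{Level polygons and their relation to lifts}\label{sec-level}

A \emph{polygon} is the convex hull of a non-empty finite subset of $\R^2$. It may be a segment or a point, and its vertices need not be rational.

\subsection{Level polygons}
A plane tropical curve $C$ is dual to a regular subdivision of a lattice polygon $\Delta$, see \cite[Section 2]{MMS}. The subdivision is induced by a convex piecewise linear function $d:\Delta\to\R$ with $\min d=0$, such that the face dual to $\xi\in\R^2$ is the set on which $\omega\cdot\xi-d(\omega)$ is maximal. Up to a monomial factor, the lifts of $C$ are the polynomials supported in $\Delta$ with $\val a_\omega\ge d(\omega)$, where equality holds at the vertices of the subdivision. A lattice point with equality is \emph{marked}. A lift is \emph{of maximal dimensional type} if all lattice points of $\Delta$ are marked.

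As in \cite{Kal}, we consider the \emph{level polygons} and their lattice points,
\[
Q_\delta=\{\omega\in\Delta\;|\;d(\omega)\le\delta\},\qquad \A_\delta=Q_\delta\cap\Z^2\qquad(\delta\ge0).
\]
Thus $Q_0$ is the face dual to the origin. A vertex $v$ of the subdivision is a vertex of $Q_{d(v)}$, because $(v,d(v))$ is a vertex of the epigraph of $d$.

Applying the operators $q(x\partial_x,y\partial_y)$, we see that $\mult f\ge m$ if and only if
\begin{equation}\label{eq-euler}
\sum\nolimits_\omega a_\omega q(\omega)=0\quad\text{for all polynomials $q(i,j)$ of degree less than $m$.}
\end{equation}
We call $\omega\in\Delta\cap\Z^2$ \emph{$m$-dependent} if every $q$ of degree less than $m$ which vanishes on $\A_{d(\omega)}\setminus\{\omega\}$ vanishes at $\omega$. By linear duality, this holds if and only if there is a Laurent polynomial $h_\omega$ with
\begin{equation}\label{eq-dep}
\omega\in\supp h_\omega\subset Q_{d(\omega)},\qquad\mult h_\omega\ge m.
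\end{equation}
It does not matter whether coefficients are taken in $\Q$ or in $\C$. The next lemma is a variant of the known description of tropical linear spaces, cf.\ \cite{AK,DT,DDP}.

\begin{lemma}\label{lem-lift}
We have $\mu(C)\ge m$ if and only if all vertices of the subdivision are $m$-dependent. There is a lift of maximal dimensional type and multiplicity at least $m$ if and only if all lattice points of $\Delta$ are $m$-dependent.
\end{lemma}

\begin{proof}
Let $\omega$ be marked in a lift of multiplicity at least $m$. Suppose a rational $q$ of degree less than $m$ vanishes on $\A_{d(\omega)}\setminus\{\omega\}$ but not at $\omega$. Then $a_\omega q(\omega)$ is the only term of least valuation in \eqref{eq-euler}, which is impossible.

Conversely, let $W$ be a set of $m$-dependent points containing the vertices. For $\omega\in W$ choose a rational $h_\omega$ as in \eqref{eq-dep} and $t_\omega\in\K$ of valuation $d(\omega)$. Put $f=\sum_{\omega\in W}c_\omega t_\omega h_\omega$ with $c_\omega\in\Z$. Each coefficient $a_\omega$ of $f$ has valuation at least $d(\omega)$. For $\omega\in W$ the residue of $a_\omega/t_\omega$ is a non-zero linear form in $c$. So for general $c$ the polynomial $f$ is a lift in which all points of $W$ are marked.
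\end{proof}

\subsection{Admissible polygons}
We write $Q\cdot R=\area(Q+R)-\area(Q)-\area(R)$ for the mixed area. It is bilinear for Minkowski sums, monotone, and invariant under translations. For coprime complex Laurent polynomials $g$ and $h$, Bernstein's theorem \cite{Ber} bounds the number of common zeros in the torus, counted with multiplicities, by $\Newt(g)\cdot\Newt(h)$. Hence
\begin{equation}\label{eq-bezout}
\Newt(g)\cdot\Newt(h)\ge\mult g\cdot\mult h.
\end{equation}

Let $G=\{g_\alpha\}$ be a finite set of pairwise non-associated irreducible complex Laurent polynomials, and put $T_\alpha=\Newt(g_\alpha)$ and $M_\alpha=\mult g_\alpha$.

\begin{definition}
For $m\in\R$, a polygon $Q$ is \emph{$m$-admissible} for $G$ if there are real \emph{coefficients} $b_\alpha\ge0$ and a polygon $Q'$ such that
\begin{equation}\label{eq-adm}
Q=Q'+\sum_\alpha b_\alpha T_\alpha\quad\text{and}\quad
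Q'\cdot T_\alpha\ge M_\alpha\Big(m-\sum_\beta b_\beta M_\beta\Big)\ \text{ for all }\alpha.
\end{equation}
For an integer $m\ge1$, the curve $C$ satisfies $(B_m)$ if there is a complex Laurent polynomial $f_0$ with
\begin{equation}\label{eq-f0}
\Newt(f_0)=Q_0,\qquad\mult f_0\ge m,
\end{equation}
such that all $Q_\delta$ are $m$-admissible for the set of irreducible factors of $f_0$.
\end{definition}

A polygon is a Minkowski summand of $Q$ if and only if none of its sides is longer than the side of $Q$ with the same outer normal. So \eqref{eq-adm} is a finite system of linear inequalities in the $b_\alpha$. Part (c) of the next lemma is modelled on Bauer's construction of the Zariski decomposition \cite{Bau}.

\begin{lemma}\label{lem-adm}
Fix $G$, and let $Q$ and $R$ be $m$-admissible with coefficients $b_\alpha$ and $c_\alpha$.
\begin{enumerate}
\item[(a)] If $\mult h\ge m$, then $\Newt(h)$ is $m$-admissible. As coefficients one can take the exponents of the $g_\alpha$ in $h$.
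\item[(b)] For $0\le s\le1$ the polygon $(1-s)Q+sR$ is $m$-admissible.
\item[(c)] The polygon $\conv(Q\cup R)$ is $m$-admissible with coefficients $e_\alpha=\min\{b_\alpha,c_\alpha\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), divide $h$ by the largest possible powers of the $g_\alpha$ and apply \eqref{eq-bezout} to the quotient. Part (b) holds by linearity.

For (c), put $Q''=Q'+\sum(b_\beta-e_\beta)T_\beta$, define $R''$ likewise, and let $P=\conv(Q''\cup R'')$. Then $\conv(Q\cup R)=P+\sum e_\beta T_\beta$. Given $\alpha$, we may assume $e_\alpha=b_\alpha$. Since $T_\beta\cdot T_\alpha\ge M_\beta M_\alpha$ for $\beta\ne\alpha$, we get
\[
P\cdot T_\alpha\ge Q''\cdot T_\alpha\ge M_\alpha\Big(m-\sum b_\beta M_\beta+\sum(b_\beta-e_\beta)M_\beta\Big)=M_\alpha\Big(m-\sum e_\beta M_\beta\Big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-nec}
If $\mu(C)\ge m$, then there is an $f_0$ as in \eqref{eq-f0}, and all $Q_\delta$ are $m$-admissible for every $G$. In particular $(B_m)$ holds.
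\end{proposition}

\begin{proof}
By Lemma \ref{lem-lift} there is an $h_v$ as in \eqref{eq-dep} for each vertex $v$ of the subdivision. A general linear combination of the $h_v$ with $v\in Q_0$ satisfies \eqref{eq-f0}. The polygons $P_v=\Newt(h_v)$ are $m$-admissible, and $v\in P_v\subset Q_{d(v)}$.

A vertex $z$ of $Q_\delta$ lies in some face of the subdivision. So it is a convex combination $\sum s_vv$ with $\sum s_vd(v)=d(z)\le\delta$. The polygon $\sum s_vP_v$ is $m$-admissible, contains $z$, and lies in $Q_\delta$ because $d$ is convex. Hence $Q_\delta$ is the convex hull of finitely many $m$-admissible polygons, and Lemma \ref{lem-adm}(c) applies.
\end{proof}

The same argument with $P_v=Q_{d(v)}$ shows that admissibility need only be checked at the finitely many levels $\delta=d(v)$.

\section{Algebraic lifts of tropical curves with admissible level polygons}\label{sec-lift}

We first extract an approximate $k$-th root of a polynomial while keeping a prescribed vertex of its Newton polygon. The use of a vanishing theorem to divide multiplicities goes back to Esnault and Viehweg \cite{EV}. The additional point here is the control of the vertex.

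We need three facts on the multiplier ideal $\mathcal J(\Gamma)$ of an effective $\Q$-divisor $\Gamma$ on a smooth complex projective surface $X$, see \cite[Section 9.2, Proposition 9.3.2, Theorem 9.4.8]{Laz}.
\begin{itemize}
\item Where $\Gamma$ has simple normal crossing support, $\mathcal J(\Gamma)=\mathcal O(-\lfloor\Gamma\rfloor)$.
\item If $\Gamma$ has multiplicity at least $m\ge2$ at $\bp$, then $\mathcal J(\Gamma)\subset\mathfrak m_\bp^{m-1}$.
\item (Nadel vanishing) If $L$ is an integral divisor and $L-K_X-\Gamma$ is nef and big, then $H^1(X,\mathcal O(L)\otimes\mathcal J(\Gamma))=0$.
\end{itemize}

\begin{lemma}\label{lem-root}
Let $k\ge1$ and $m\ge2$ be integers, and let $h$ be a complex Laurent polynomial with $\mult h\ge km$. Assume that $0$ is a vertex of $S=\frac1k\Newt(h)$. Then there is a Laurent polynomial $g$ with $0\in\supp g\subset S$ and $\mult g\ge m-1$.
\end{lemma}

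\begin{proof}
Choose a primitive integral linear form $\lambda$ which is positive on $S\setminus\{0\}$. Choose a two-dimensional rational polygon $P$ having $0$ in the relative interior of a side with inner normal $\lambda$. Let $X$ be a smooth projective toric surface whose fan refines the normal fans of $S$ and $P$. For a primitive ray generator $\rho$ let $D_\rho$ be its divisor, and put
\[
s_\rho=-\min\nolimits_S\rho,\qquad r_\rho=-\min\nolimits_P\rho .
\]
Then $s_\lambda=r_\lambda=0$, and $r_\rho>0$ for $\rho\ne\lambda$. After scaling $P$ down, which does not change its normal fan, we have $r_\rho\le1-\{s_\rho\}$ for all $\rho$. Here $\{\cdot\}$ is the fractional part.

Let $Z$ be the closure in $X$ of the divisor of $h$ on the torus, so that $Z\sim\sum ks_\rho D_\rho$. The form $\lambda$ lies in the interior of the normal cone of $S$ at $0$. Hence, on the two charts covering $D_\lambda$, the function $h$ is a non-zero constant plus monomials vanishing on $D_\lambda$. Thus $Z\cap D_\lambda=\emptyset$. Put
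\[
L=\sum_\rho\lfloor s_\rho\rfloor D_\rho,\qquad
\Gamma=\frac1kZ+\sum_\rho\big(1-\{s_\rho\}-r_\rho\big)D_\rho .
\]
The sections of $L$ are the Laurent polynomials supported in $S$. The divisor $\Gamma$ is effective. Since $K_X=-\sum D_\rho$, we have $L-K_X-\Gamma\sim_\Q\sum r_\rho D_\rho$. This is the divisor of $P$, which is nef and big. By Nadel vanishing, $H^0(X,L)\to H^0(V,L|_V)$ is onto, where $V$ is the subscheme defined by $\mathcal J(\Gamma)$.

The coefficient of $D_\lambda$ in $\Gamma$ is $1$, and those of the other $D_\rho$ are less than $1$. So $\mathcal J(\Gamma)=\mathcal O(-D_\lambda)$ near $D_\lambda$, and $D_\lambda$ is a connected component of $V$. Choose a section $g$ of $L$ which agrees with the monomial $1$ on $D_\lambda$ and vanishes on the rest of $V$. The other monomials of $S$ vanish on $D_\lambda$, so $g$ has constant term $1$. Finally $\Gamma$ has multiplicity at least $m$ at $\bp$, so $g\in\mathfrak m_\bp^{m-1}$.
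\end{proof}

\begin{lemma}\label{lem-nef}
Let $Q=Q'+\sum b_\alpha T_\alpha$ with real $b_\alpha\ge0$, and let $e\in\R$ satisfy
\begin{equation}\label{eq-nef}
Q'\cdot\Newt(g)\ge e\cdot\mult g\quad\text{for all irreducible Laurent polynomials }g.
\end{equation}
Let $m\le e+\sum b_\alpha M_\alpha$ be an integer and let $v\in\Z^2$ be a vertex of $Q$. Then there is a Laurent polynomial $h_v$ with $v\in\supp h_v\subset Q$ and $\mult h_v\ge m-1$.
\end{lemma}

\begin{proof}
We may assume that $m\ge2$, $v=0$ and all $b_\alpha>0$. Let $\lambda$ be a linear form whose only minimum on $Q$ is at $0$. After translating the summands, the same holds on each of them. Choose a two-dimensional rational polygon $R\supset Q'$ which also has this property, and rational numbers $b'_\alpha\ge b_\alpha$ and $\eta>0$. We make these choices so that
\[
S=(1+\eta)R+\sum b'_\alpha T_\alpha
\]
is close enough to $Q$ to contain no lattice points outside $Q$. Note that $0$ is a vertex of $S$.

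Let $H$ be the ample $\Q$-divisor given by $R$ on the toric surface of $R$. An irreducible curve through $\bp$ is the closure of some $\{g=0\}$, and its degree with respect to $H$ is $R\cdot\Newt(g)\ge e\cdot\mult g$. So the Seshadri constant $\varepsilon>0$ of $H$ at $\bp$ is at least $e$. Choose $e'\in\Q$ with $\varepsilon<e'<(1+\eta)\varepsilon$. On the blow-up at $\bp$, with exceptional curve $E$, the class $(1+\eta)H-e'E$ is ample, see \cite[Section 5.1]{Laz}. For sufficiently divisible $k$, a general section of its $k$-th multiple vanishes at none of the torus fixed points. It is therefore a Laurent polynomial $h'$ with $\Newt(h')=k(1+\eta)R$ and $\mult h'\ge ke'$. Now apply Lemma \ref{lem-root} to $h=h'\prod g_\alpha^{kb'_\alpha}$.
\end{proof}

Let $kC$ denote $C$ with all weights multiplied by $k$. Its level polygons are the $kQ_\delta$.

\begin{proposition}\label{prop-suff}
Let $f_0$ satisfy \eqref{eq-f0}. The following are equivalent.
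\begin{enumerate}
\item[(a)] All $Q_\delta$ are $m$-admissible for the irreducible factors of $f_0$.
\item[(b)] $\mu(kC)\ge km-1$ for all $k\ge1$.
\item[(c)] All $Q_\delta$ are $m$-admissible for every $G$.
\end{enumerate}
In particular, $(B_m)$ can be tested with any $f_0$ satisfying \eqref{eq-f0}.
\end{proposition}

\begin{proof}
Assume (a). It passes from $(C,f_0,m)$ to $(kC,f_0^k,km)$, so it is enough to prove (b) for $k=1$. Write $f_0$ as a unit times $\prod g_\alpha^{c_\alpha}$. Let $v$ be a vertex of the subdivision and $Q=Q_{d(v)}$. Since $Q=\conv(Q\cup Q_0)$, Lemma \ref{lem-adm} provides a decomposition \eqref{eq-adm} with $b_\alpha\le c_\alpha$. Put $e=m-\sum b_\alpha M_\alpha$. Then \eqref{eq-nef} holds for the $g_\alpha$. For any other irreducible $g$, with $T=\Newt(g)$, we have
\[
Q'\cdot T\ge Q_0\cdot T-\sum b_\alpha T_\alpha\cdot T=\sum(c_\alpha-b_\alpha)\,T_\alpha\cdot T\ge\sum(c_\alpha-b_\alpha)M_\alpha\mult g\ge e\cdot\mult g.
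\]
By Lemma \ref{lem-nef}, $v$ is $(m-1)$-dependent. Lemma \ref{lem-lift} gives (b).

Assume (b) and fix $G$. By Proposition \ref{prop-nec} for $kC$, each $Q_\delta$ is $(m-\frac1k)$-admissible for all $k\ge2$. The vectors $(b_\alpha)$ for which $\sum b_\alpha T_\alpha$ is a summand of $Q_\delta$ form a compact set, and the inequalities in \eqref{eq-adm} are closed conditions. This gives (c), which contains (a).
\end{proof}

\section{Classification of tropical curves with a point of multiplicity $m$}\label{sec-class}

Monomial changes of coordinates preserve $\mult$. We may therefore apply automorphisms of $\Z^2$ and take a given edge to be horizontal.

\subsection{The metric condition along a line}
For $i$ in the projection of $\Delta$ to the first axis, put
\[
\varphi(i)=\min\nolimits_j d(i,j),\qquad R_i=\{(i,j)\in\Delta\;|\;d(i,j)=\varphi(i)\},
\]
and let $w_i$ be the length of the segment $R_i$. Elsewhere we put $\varphi=\infty$. The function $\varphi$ is convex. An integer $i$ with $\varphi(i)<\infty$ is called a \emph{column}, and so is the vertical line over it. A column is \emph{essential} if $(i,\varphi(i))$ is a corner or an end point of the graph of $\varphi$. We set
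\[
N_i=\#\{k\in\Z\;|\;\varphi(k)\le\varphi(i)\}.
\]

These data are visible in $C$. The face dual to $(s,0)$ is the union of the $R_i$ for which $is-\varphi(i)$ is maximal. So for essential $i$, the segment $R_i$ is the face dual to an open interval of the horizontal axis, and $w_i$ is the weight of $C$ along this interval (zero if it is not part of $C$). Between two consecutive essential columns the $R_i$ are the slices of one face, so $w_i$ is concave there. The slopes of $\varphi$ are the points of the stable intersection of $C$ with the axis.

In particular, let the origin be interior to a horizontal edge, and place $Q_0$ in column $0$. Let the stable intersection points, repeated according to multiplicity, lie at distances $l_1\le l_2\le\dots$ to the right of the origin and $l'_1\le l'_2\le\dots$ to its left. Then
\[
\varphi(i)=l_1+\dots+l_i,\qquad\varphi(-i)=l'_1+\dots+l'_i .
\]

\begin{lemma}\label{lem-lever}
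All $Q_\delta$ are $m$-admissible for $G=\{y-1\}$ if and only if
\begin{equation}\label{eq-lever}
w_i+N_i\ge m+1\quad\text{for every essential column }i.
\end{equation}
\end{lemma}

\begin{proof}
Let $W(\delta)$ be the length of the interval $\{\varphi\le\delta\}$. It is a concave function of $\delta$. Admissibility says that the left and the right vertical side of $Q_\delta$, which may be points, have length at least $m-W(\delta)$.

An essential column $i$ is an end point of $\{\varphi\le\varphi(i)\}$, and the side over it is $R_i$. Since $w_i\in\Z$ and $\lfloor W(\varphi(i))\rfloor=N_i-1$, the condition on this side is \eqref{eq-lever}. While an end point moves from one essential column to the next, the sum of $W(\delta)$ and the length of the side is concave in $\delta$. After the end point has reached the last column, this sum is non-decreasing. So \eqref{eq-lever} implies the condition for all $\delta$.
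\end{proof}

\begin{lemma}\label{lem-next}
Let $i$ and $k=i\pm1$ be columns, with $w_i\ge2$. Then $R_k$ contains a lattice point. If $k$ is not essential, $R_k$ contains a lattice point which is not a vertex of the subdivision.
\end{lemma}

\begin{proof}
If $k$ is essential, $R_k$ is a face. Otherwise $R_i$, $R_k$ and $R_{2k-i}$ are slices of one face. The triangle spanned by $R_i$ and a point of $R_{2k-i}$ meets column $k$ in a segment of length at least $1$, and no point of this segment is a vertex of the face.
\end{proof}

\subsection{Double and triple points}
We will use a consequence of Pick's formula. A lattice triangle with a base of lattice length $w$ and lattice height $c$ contains at least
\begin{equation}\label{eq-pick}
\tfrac12w(c-1)+1
\end{equation}
lattice points outside its base.

\begin{proposition}\label{prop-three}
If $m\le3$, then $(B_m)$ implies $\mu(C)\ge m$.
\end{proposition}

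\begin{proof}
The vertices of $Q_0$ are $m$-dependent because of $f_0$. Suppose there are a vertex $v$ with $d(v)>0$ and a polynomial $q$ of degree less than $m$ which vanishes on $\A_{d(v)}\setminus\{v\}$ but not at $v$. Then $q$ vanishes on $\A_0$, so $m\ge2$. By Proposition \ref{prop-suff} and Lemma \ref{lem-lever}, condition \eqref{eq-lever} holds in any lattice coordinates.

\emph{Step 1. In suitable coordinates, either $Q_0$ is a segment of length at least $m$ in column $0$, or $m=3$ and $Q_0$ is spanned by two segments of length at least $2$ in the columns $0$ and $1$.}

If $Q_0$ is a segment, its length is at least $\mult f_0$. So let $Q_0$ be two-dimensional, which forces $m=3$. Every line misses at least three points of $\supp f_0$. Otherwise some pair of lines would miss exactly one, against \eqref{eq-euler}. So $\A_0$ has at least five points. Two of them are congruent modulo $2$, hence three points of $\A_0$ are collinear. The conic $q=0$ is thus a pair of lines $\Lambda_1,\Lambda_2$, each containing at least three points of $\A_0$ which are not on the other.

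Take $\Lambda_1$ as column $0$, and let $z\in\A_0$ be furthest from it, say in column $c>0$. Consider the triangle with apex $z$ and base $\conv(\A_0\cap\Lambda_1)$, of length $w\ge2$. If the lines are parallel, then $c=1$, since otherwise the triangle has a lattice point in column $1$. This is the claim.

If they are not parallel, each column other than $0$ contains at most one point of $\A_0$, so $c\ge2$. By \eqref{eq-pick}, $w=2$ and the triangle has a lattice point of $\Lambda_2$ in each of the columns $1,\dots,c$. Then $\Lambda_2$ meets the base in a lattice point. This leaves only two points of $\A_0$ off $\Lambda_2$, a contradiction.

\emph{Step 2. Let $J=\{0\}$ for $m=2$ and $J=\{0,1\}$ for $m=3$. We may assume that $q=\prod_{k\in J}(i-k)$, and that the conclusions of Lemma \ref{lem-next} hold for the columns adjacent to $J$.}

This follows from Step 1 unless $m=3$ and $Q_0$ is a segment. In that case $q=i\,q'$ with $\deg q'\le1$. After a reflection $\varphi(1)\le\varphi(-1)$, and then $\varphi(1)\le d(v)$ because $v$ is not in column $0$. There are three cases.
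\begin{itemize}
\item Column $1$ is not essential. Let $c\ge2$ be the next essential column. The triangle spanned by $R_0$ and a lattice point of $R_c$ meets column $1$ in a segment. For $c\ge3$ it has length at least $2$. For $c=2$ it has length at least $3/2$ and its end points lie in $\frac12\Z^2$. So $R_1$ contains two lattice points which are not vertices, and $q'$ is a multiple of $i-1$. Moreover $w_1\ge2$ or column $2$ is essential.
\item Column $1$ is essential and $w_1\ge2$. Then $R_1$ contains two lattice points other than $v$, and again $q'$ is a multiple of $i-1$.
\item Column $1$ is essential and $w_1\le1$. As $N_1\le3$, condition \eqref{eq-lever} gives $w_1=1$ and $\varphi(-1)=\varphi(1)$. The same case distinction for column $-1$ shows that $R_{-1}$ contains two lattice points as well. Then $q'$ vanishes at three non-collinear points, which is absurd.
\end{itemize}

\emph{Step 3.} Now $v$ is the only point of $\A_{d(v)}$ outside the columns of $J$. By convexity, some column $k$ adjacent to $J$ has $\varphi(k)\le d(v)$. For each such $k$ the segment $R_k$ contains a lattice point, and every lattice point of $R_k$ equals the vertex $v$. So $k$ is unique and essential, $w_k=0$ and $N_k\le m$. This contradicts \eqref{eq-lever}.

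Hence all vertices are $m$-dependent, and Lemma \ref{lem-lift} applies.
\end{proof}

\begin{example}\label{ex-four}
Let $m\ge4$ and $s\in\{0,1\}$. Let $C_s$ be dual to two triangles with the common side $[(0,-2),(0,m-2)]$ and the apexes $(1-m,0)$ and $(1,s)$, where $d=0$ on the common side and $d=1$ at the apexes. The two curves have the same $\varphi$ and the same $w_i$. They satisfy \eqref{eq-lever}, and hence $(B_m)$ with $f_0=y^{-2}(y-1)^m$. For $\val t=1$ the polynomial $f_0+tx^{1-m}(x-1)^m$ is a lift of $C_0$ of multiplicity $m$.

For $C_1$, the only lattice points of $\Delta$ in the columns $1-m$ and $2-m$ have $j=0$. The polynomial $j\prod_{k=3-m}^0(i-k)$ has degree $m-1$ and vanishes at all lattice points of $\Delta$ except the vertex $(1,1)$. So $\mu(C_1)<m$. This is the kind of obstruction used by Gonz\'alez and Karu \cite{GK} to produce Cox rings which are not finitely generated.
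\end{example}

\subsection{The classification}
Let $T=\conv\{(0,0),(2,1),(1,2)\}$ be the triangle dual to the nodal vertex of \cite{MMS}. It satisfies $T\cdot T=3$, and it is the Newton polygon of
\[
g_T=1+x^2y+xy^2-3xy .
\]
We have $\mult g_T=2$, and $g_T$ is irreducible because $T$ is a triangle with primitive sides. For a polygon $Q$ let $b(Q)$ be the largest $b$ such that $bT$ is a summand of $Q$.

\begin{theorem}\label{thm-main}
Let $C$ be any plane tropical curve and let $m\ge1$.
\begin{enumerate}
\item If $C$ has a lift of multiplicity at least $m$ at $\bp$, then $(B_m)$ holds. If $(B_m)$ holds, then $C$ has a lift of multiplicity at least $m-1$ at $\bp$.
\item For $m\le3$, condition $(B_m)$ is equivalent to $\mu(C)\ge m$. For every $m\ge4$ there is a curve which satisfies $(B_m)$ and has $\mu(C)=m-1$.
\item Condition $(B_m)$ has the following form.
\begin{itemize}
\item If the origin is interior to a horizontal edge, it is equivalent to \eqref{eq-lever}.
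\item If the origin is a crossing of a horizontal and a vertical edge of any weights, it is equivalent to \eqref{eq-lever} along both axes.
\item If the origin is a vertex dual to $kT$, it is equivalent to $Q_\delta\cdot T+b(Q_\delta)\ge2m$ for all $\delta$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{prop-nec} and \ref{prop-suff}. Part (2) follows from (1), Proposition \ref{prop-three} and Example \ref{ex-four}.

The conditions in (3) express $m$-admissibility of all $Q_\delta$ for $\{y-1\}$, for $\{x-1,y-1\}$ and for $\{g_T\}$. In the first case this is Lemma \ref{lem-lever}. In the second case the inequalities \eqref{eq-adm} read $Q\cdot T_\alpha+b_\alpha\ge m$, and two non-parallel segments are summands simultaneously as soon as each is a summand. So Lemma \ref{lem-lever} applies to the two axes separately. In the third case \eqref{eq-adm} reads $Q\cdot T-3b\ge2(m-2b)$.

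The conditions are therefore necessary, by Proposition \ref{prop-suff}. Conversely, let $f_0$ be the polynomial of the form $(y-1)^w$, $(x-1)^{w'}(y-1)^w$ or $g_T^k$ whose Newton polygon is $Q_0$, up to translation. The condition at $\delta=0$ says that $\mult f_0\ge m$, so $(B_m)$ holds.
\end{proof}

For $m=2$ we obtain the classification of \cite{MMS} without its hypotheses and with a converse.

\begin{corollary}
The curve $C$ has a lift which is singular at $\bp$ if and only if one of the following holds.
\begin{itemize}
\item The origin is a vertex whose dual cell is not a triangle of lattice height one over one of its sides.
\item The origin is interior to an edge of weight at least two. Whenever an end point of this edge is dual to a triangle of lattice height one over $Q_0$, the edge has a second end point, which is at most as far from the origin.
\end{itemize}
\end{corollary}

\begin{proof}
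At a vertex, $\A_0$ lies on no line. So a vertex $v$ fails to be $2$-dependent exactly if $v\in Q_0$ and $\A_0\setminus\{v\}$ is collinear. By \eqref{eq-pick} this means that $Q_0$ is a triangle of height one with apex $v$. On an edge, \eqref{eq-lever} says that $w_0\ge2$ and that no essential column $i=\pm1$ has $w_i=0$ and $\varphi(-i)>\varphi(i)$.
\end{proof}

\section{Tropical curves of maximal dimensional type with a multiple point on an edge}\label{sec-max}

In this section the origin is interior to a horizontal edge, and $Q_0$ lies in column $0$. Then $\varphi$ is strictly monotone on either side of $0$, so it takes each finite value at most twice. Let $n_i=\#(R_i\cap\Z^2)$. For essential $i$ we have $n_i=w_i+1$. If all lattice points are to be marked, the ambiguity of Example \ref{ex-four} disappears. The proof splits off one column at a time, a standard device in interpolation, cf.\ \cite{Dum}.

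\begin{theorem}\label{thm-max}
The curve $C$ has a lift of maximal dimensional type and multiplicity at least $m$ at $\bp$ if and only if
\begin{equation}\label{eq-max}
n_i+N_i\ge m+2\quad\text{for every column $i$ with }N_i\le m.
\end{equation}
\end{theorem}

\begin{proof}
Assume all lattice points are $m$-dependent. We prove \eqref{eq-max} by induction on $|i|$. First, $n_i\ge1$. This is clear for $i=0$. Otherwise the neighbour $k$ of $i$ towards $0$ has $N_k\le m-1$, so $n_k\ge3$, and Lemma \ref{lem-next} applies. Choose $\omega\in R_i\cap\Z^2$. The set $\A_{d(\omega)}\setminus\{\omega\}$ is covered by $N_i-1$ vertical and $n_i-1$ horizontal lines which miss $\omega$. Hence $N_i+n_i-2\ge m$.

Conversely, assume \eqref{eq-max}. Let $\omega\in\Delta\cap\Z^2$, and let $q\ne0$ have degree less than $m$ and vanish on $\A_{d(\omega)}\setminus\{\omega\}$. List the columns with $\varphi\le d(\omega)$ as $k_1,k_2,\dots$ by increasing $\varphi$, putting the column of $\omega$ second if it is involved in a tie. Then $N_{k_l}\in\{l,l+1\}$, and $N_{k_l}=l$ if $k_l$ is the column of $\omega$.

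For $l\le m$, the segment $R_{k_l}$ contains at least $m+1-l$ lattice points other than $\omega$. If $N_{k_l}\le m$, this follows from \eqref{eq-max}. Otherwise $l=m$, the column $k_l$ is tied with $k_{l+1}$, and it does not contain $\omega$. Its neighbour $k$ towards $0$ then has $N_k\le m-1$, so $n_k\ge3$, and Lemma \ref{lem-next} gives the required point.

Suppose $q=(i-k_1)\cdots(i-k_{l-1})\,q'$. Then $0\le\deg q'\le m-l$, and $q'$ has $m+1-l$ zeros in column $k_l$. So $i-k_l$ divides $q'$. By induction $q$ vanishes on all listed columns, and thus at $\omega$. Lemma \ref{lem-lift} finishes the proof.
\end{proof}

We now describe the generic curves. Assume that $\Delta\cap\Z^2$ lies on no curve of degree less than $m$, so that the point imposes $c=\binom{m+1}2$ independent conditions. Let $U\subset\R^{\Delta\cap\Z^2}$ be the set of vectors $(\val a_\omega)$ of all lifts as in Theorem \ref{thm-max}, for varying $C$ with Newton polygon $\Delta$.

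Call a column \emph{inner} if fewer than $m$ columns have a strictly smaller value of $\varphi$. Go through the inner columns other than $0$ by increasing $\varphi$. Write $\mathsf L$ or $\mathsf R$ for a single column on the left or on the right, and $\mathsf B$ for a tied pair. Each letter $\mathsf B$ stands for an equation $l_1+\dots+l_i=l'_1+\dots+l'_k$. If $\mathsf B$ is counted twice, the resulting \emph{word} has length $m-1$, or it has length $m$ and ends in $\mathsf B$.

\begin{corollary}
Outside finitely many linear subspaces of codimension greater than $c$, every point of $U$ gives a curve whose inner columns are essential, with weights $w_i=m+1-N_i$. There are
\[
\tfrac12\big((1+\sqrt2)^m+(1-\sqrt2)^m\big)
\]
possible words. If $\Delta\supset[-m,m]\times[0,m]$, each of them occurs on a subset of $U$ of codimension $c$ in $\R^{\Delta\cap\Z^2}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-max} and its proof, $n_i\ge m+2-N_i\ge1$ for all inner $i$. A vector $u\in U$ is constant on $R_i\cap\Z^2$, with the same value on tied columns. A single inner column in position $l$ of the ordering thus gives at least $m+1-l$ equations. A tied pair in positions $l,l+1$ gives at least $2(m-l)+1=(m+1-l)+(m-l)$. These equations are independent, and $\Delta$ has at least $m$ columns. So there are at least $c$ equations, and more unless $n_i=m+2-N_i$ throughout. If an inner column $i$ is not essential, $\varphi(i)$ is a fixed convex combination of the values at the two nearest essential columns on either side. As the three values are distinct, this is a further independent equation. This proves the first claim.

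The number $p_k$ of words of length $k$ satisfies $p_{-1}=0$, $p_0=1$ and $p_k=2p_{k-1}+p_{k-2}$. The stated number is $p_{m-1}+p_{m-2}$.

Given a word, choose values $\varphi(i)$ for the inner columns in the prescribed order, starting with $\varphi(0)=0$, each new value being more than twice the previous one. They form a strictly convex sequence. Let $Y$ consist of the lattice points $(i,j)$ with $i$ inner and $0\le j\le m+1-N_i$. Let $d_1$ be the lower convex hull of the values $\varphi(i)$ on $Y$ and of a very large constant on the other lattice points. Put $u=d_1$ on $Y$, and $u(\omega)=d_1(\omega)-\eta(r-|\omega|^2)$ elsewhere, with $r>\max_\Delta|\omega|^2$ and $\eta>0$ small. By strict convexity of $|\omega|^2$, every lattice point outside $Y$ becomes a vertex. The inner columns remain essential, their segments $R_i$ are spanned by the points of $Y$, and the other columns have larger $\varphi$. All this persists under small changes of $u$ which respect the $c$ equations. By Theorem \ref{thm-max} these vectors lie in $U$.
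\end{proof}

For $m=2$ the word $\mathsf B$ is the midpoint case of \cite{MMS}, while $\mathsf L$ and $\mathsf R$ give the cases with a $4$-valent vertex. Example \ref{ex-intro} has $m=3$ and the word $\mathsf{RB}$.

\section{The connection to thick polygons}\label{sec-thick}

A polygon $Q$ is \emph{$m$-thick} \cite{Kal} if for every primitive $e\in\Z^2$ with $b_e:=m-Q\cdot[0,e]>0$ the segment $b_e[0,e]$ is a summand of $Q$. This is $m$-admissibility for each single binomial $\bx^e-1$. Let $\theta(C)$ be the largest integer $m$ for which all $Q_\delta$ are $m$-thick. This purely combinatorial number is Kalinin's multiplicity ``in the intermediate sense'', and he proved $\mu(C)\le\theta(C)$.

\begin{theorem}
Every plane tropical curve satisfies
\[
\lfloor\tfrac34\theta(C)\rfloor-1\le\mu(C)\le\theta(C),
\]
and no such bound holds with a factor larger than $\frac34$. If the origin is interior to an edge, or is a crossing as in Theorem \ref{thm-main}, then $\mu(C)\ge\theta(C)-1$.
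\end{theorem}

\begin{proof}
The last claim follows from Lemma \ref{lem-lever} and Theorem \ref{thm-main}. For the lower bound, put $m=\theta(C)$ and let $Q$ be a level polygon. Let $E$ be a maximal set of primitive vectors with $b_e>0$ and pairwise determinants $\pm1$. Up to signs and lattice automorphisms, $E$ is an initial part of the list $(1,0),(0,1),(1,1)$. Write
\[
Q=Q'+\sum_{e\in E}b_e[0,e],\qquad m'=m-\sum_{e\in E}b_e,
\]
and consider the seminorm $\|e\|=Q'\cdot[0,e]$. For $e\in E$ we have $\|e\|=m'$. If $e$ has determinant $\pm1$ with all members of $E$, maximality gives $\|e\|\ge m'$.

We claim that $\|e\|\ge m'$ for all primitive $e$, that is, $Q'$ has lattice width at least $m'$. This is clear if $E=\emptyset$. Otherwise we first show $\|(a,1)\|\ge m'$ for all $a\in\Z$. For $\#E=1$ this is maximality. For $\#E=2$ the convex function $a\mapsto\|(a,1)\|$ equals $m'$ at $0$ and is at least $m'$ at $\pm1$. For $\#E=3$ it equals $m'$ at $0$ and $1$. In both cases convexity gives the bound. Now let $e=(r,s)$ with $s\ge2$, and choose $a\in\Z$ with $|r-as|\le s/2$. Then $sm'\le\|(as,s)\|\le\|e\|+\frac s2m'$, which proves the claim.

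Next, $Q'\cdot\Newt(g)\ge\frac34m'\mult g$ for every irreducible $g$. This is Ito's bound on toric Seshadri constants \cite{Ito}, and we include a short argument. For $g=\bx^e-1$ it follows from the claim. For any other $g$, the polygon $\Newt(g)$ has lattice width at least $\mult g$, by \eqref{eq-bezout}. A convex polygon of lattice width $w$ has area at least $\frac38w^2$ \cite{FM}. So Minkowski's inequality gives
\[
Q'\cdot\Newt(g)\ge2\sqrt{\area(Q')\area(\Newt(g))}\ge\tfrac34m'\mult g .
\]
Since $\frac34m'+\sum b_e\ge\frac34m$, Lemmas \ref{lem-nef} and \ref{lem-lift} yield the lower bound.

For optimality, let $C$ have a single vertex, at the origin, dual to $Q=\conv(kT\cup\{(2k,k+1)\})$. The triangle $T$ has lattice width $2$, so $\theta(C)\ge2k$. The form $i+j$ has a unique maximum on $Q$, so $T$ is not a summand of $Q$. Hence no $f_0$ with Newton polygon $Q$ is divisible by $g_T$. The mixed area $Q\cdot T$ is the sum of the maxima of $i+j$, $i-2j$ and $j-2i$ on $Q$, which is $3k+1$. By Proposition \ref{prop-nec} and \eqref{eq-bezout}, $\mu(C)\le(3k+1)/2$.
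\end{proof}

\end{document}
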